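# Twisted de Rham complexes on configuration spaces and contragredient Verma modules over affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schechtman and Varchenko embedded the twisted de Rham complex of a punctured line into the chain complex of the Lie algebra of $\mathfrak{sl}_2$-valued functions with coefficients in contragredient Verma modules. We construct such an embedding for every simple Lie algebra, any number of variables and every level. After tensoring with the exterior algebra of the Cartan subalgebra, it is a quasi-isomorphism outside an explicit family of hyperplanes. As an application, at a very general point of each resonance hyperplane, the singular vector accounts for all new cohomological relations among the logarithmic hypergeometric forms.

## 1. Introduction

### 1.1. Setting

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex simple Lie algebra and $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Normalize the invariant form so that long roots have square length $2$, and identify $\mathfrak h$ with $\mathfrak h^*$. For positive roots $\gamma$ choose root vectors with $(e_\gamma,f_\gamma)=1$. The affine algebra $\hat{\mathfrak g}$ at level $k\in\mathbb C$ has relations
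$$[X_r,Y_s]=[X,Y]_{r+s}+rk(X,Y)\delta_{r+s,0}.$$
Put $\kappa=k+h^\vee$. Modules are graded by weight and by depth, where $X_r$ has depth $-r$. Let $V_\lambda$ be the Verma module, $V_\lambda^*$ its contragredient, and $V'_\lambda$ its graded dual regarded as a right module.

Fix $n\ge1$ distinct points $z_1,\dots,z_n\in\mathbb C$, and put $z_\infty=\infty$ and $U=\mathbb C\setminus\{z_1,\dots,z_n\}$. Fix $\lambda_1,\dots,\lambda_n\in\mathfrak h$ and simple roots $\alpha_1,\dots,\alpha_m$, with repetitions allowed. Set
$$\beta=\sum_a\alpha_a,\qquad \lambda_\infty=\sum_{j=1}^n\lambda_j-\beta,\qquad \mathbf V=V_{\lambda_1}^*\otimes\dots\otimes V^*_{\lambda_n}\otimes V'_{\lambda_\infty}.$$
The Lie algebra $\mathfrak g(U)=\mathfrak g\otimes\mathcal O(U)$ acts on $\mathbf V$ through Laurent expansions. On the last factor, $X\otimes\sum u_rt^r$ acts by $w\mapsto-\sum u_r\,wX_r$. Up to signs on weight spaces, this is the twisted contragredient module placed at infinity in [SV2].

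The complex $C_p(\mathfrak g(U);\mathbf V)=\Lambda^p\mathfrak g(U)\otimes\mathbf V$ has differential
$$\begin{aligned}\partial(g_1\wedge\dots\wedge g_p\otimes w)={}&\sum_r(-1)^r\,g_1\wedge\cdots\widehat{g_r}\cdots\wedge g_p\otimes g_rw\\&+\sum_{r<q}(-1)^{r+q}[g_r,g_q]\wedge g_1\wedge\cdots\widehat{g_r}\cdots\widehat{g_q}\cdots\wedge g_p\otimes w.\end{aligned}\tag{1}$$
The relative homology $H_\bullet(\mathfrak g(U),\mathfrak h;\mathbf V)$ is computed by the weight zero part of $\Lambda^\bullet(\mathfrak g(U)/\mathfrak h)\otimes\mathbf V$.

### 1.2. Previous results

Schechtman and Varchenko [SV1] related complexes of logarithmic forms in any number of variables to chains of $\mathfrak n_-$. In [SV2] they passed to forms with arbitrary poles and to the affine algebra, for $\mathfrak g=\mathfrak{sl}_2$, $m=1$ and $\kappa\neq0$. Their main theorem embeds the twisted de Rham complex of $U$ in $C_\bullet(\mathfrak{sl}_2(U);\mathbf V)$. The proof was supplied by Slinkin and Varchenko [SlV].

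To my knowledge this is the strongest previous result of this kind. These two papers do not compute the homology of the target, and they treat only the Malikov–Feigin–Fuchs singular vectors [MFF] with $l=1$. The relations coming from the singular vector that defines integrable modules were found in [FSV].

In the opposite direction, screening operators produce hypergeometric forms from vectors of Wakimoto modules [ATY, FFR]. Ginzburg and Schechtman [GS] extended these operators to Lie–de Rham cocycles. We use their idea in Section 4.

### 1.3. Results

On the complement of the diagonals in $U^m$, put
$$D=\kappa\,d+\omega\wedge,\qquad \omega=\sum_{a<b}(\alpha_a,\alpha_b)\,d\log(t_a-t_b)-\sum_{a}\sum_{j=1}^n(\alpha_a,\lambda_j)\,d\log(t_a-z_j).$$
Let $\mathcal L$ be the algebra generated by the regular forms on $U^m$ and the forms $d\log(t_a-t_b)$. Poles of any order are thus allowed at the points $z_j$ and at infinity. Let $\Omega^\bullet_\beta\subset\mathcal L$ consist of the forms $F$ with the following two properties.

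* $F$ is skew-invariant under the group $\mathfrak S_\beta$ of permutations preserving the colouring $a\mapsto\alpha_a$.
* (Serre condition.) If $a_1,\dots,a_r$ are distinct indices of the same colour $\alpha\ne\alpha_b$, and $r=1-2(\alpha,\alpha_b)/(\alpha,\alpha)$, then $\operatorname{Res}_{t_{a_1}=t_b}\cdots\operatorname{Res}_{t_{a_r}=t_b}F=0$.

For $\mathfrak{sl}_2$ these are exactly the skew-symmetric regular forms on $U^m$, since skew-symmetry kills the residues on the diagonals. For $m=1$ we recover the complex of [SV2], with its differential multiplied by $\kappa$.

For a positive root $\gamma$ and an integer $l\geq1$, the Kac–Kazhdan hyperplanes are
$$H^\pm_{\gamma,r,l}:\quad \pm(\lambda+\rho,\gamma)+r\kappa=\tfrac l2(\gamma,\gamma),$$
with integers $r\ge0$ for $H^+$ and $r\ge1$ for $H^-$. By [KK], $V_\lambda$ is irreducible exactly when $\kappa\ne0$ and $(\lambda,\kappa)$ lies on none of them. Consider the condition

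$(\ast)$ *$\kappa\neq0$, no $(\lambda_j,\kappa)$ with $j\le n$ lies on a hyperplane $H^-$, and $(\lambda_\infty,\kappa)$ lies on no hyperplane $H^+$.*

We call the remaining hyperplanes, $H^+$ at finite points and $H^-$ at infinity, *resonance hyperplanes*. They are not excluded by $(\ast)$. For $\mathfrak{sl}_2$ and $l=1$ they are the resonances of [SV2].

**Theorem A.** *Let $\mathfrak g$, $k$, $\lambda_1,\dots,\lambda_n$ and $\beta$ be arbitrary.*

1. *The space $\Omega_\beta^\bullet$ is stable under $D$, and there is an injective morphism of complexes*
$$\eta:\Lambda^\bullet\mathfrak h\otimes\Omega^\bullet_\beta\longrightarrow C_\bullet(\mathfrak g(U);\mathbf V).$$
*Here $\Lambda^q\mathfrak h\otimes\Omega_\beta^{m-p}$ has degree $p+q$ and differential $(-1)^q\otimes D$.*
2. *The map $\eta$ factors through a quasi-isomorphism to $C_\bullet(\mathfrak g(U);\mathbf W)$, where $\mathbf W$ is the tensor product of Wakimoto modules defined in Section 3. Moreover, $H_p(\mathfrak g(U),\mathfrak h;\mathbf W)\cong H^{m-p}(\Omega_\beta)$.*
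3. *If $(\ast)$ holds, then $\eta$ is a quasi-isomorphism, and for all $p$*
$$H_p(\mathfrak g(U),\mathfrak h;\mathbf V)\cong H^{m-p}(\Omega_\beta).$$
*In particular, the space of conformal blocks $\mathbf V/\mathfrak g(U)\mathbf V$ is $H^m(\Omega_\beta)$.*
4. *For $n=1$, $z_1=0$ and $\beta=0$, condition $(\ast)$ is also necessary for $\eta$ to be a quasi-isomorphism.*

Part 1 extends the theorem of [SV2, SlV] to all $\mathfrak g$, all $m$ and the critical level. Parts 2–4 go beyond those papers even for $\mathfrak{sl}_2$ and $m=1$. When $(\ast)$ fails, we compute the homology of $\mathbf W$ but not that of $\mathbf V$.

Let $M_\lambda$ be the Verma module over $\mathfrak g$, and let $\mathcal B$ be the weight $\lambda_\infty$ part of the coinvariants $(M_{\lambda_1}\otimes\dots\otimes M_{\lambda_n})_{\mathfrak n_-}$. Its dimension $\mathsf d(\beta)$ is the coefficient of $e^\beta$ in $\prod_{\gamma>0}(1-e^\gamma)^{1-n}$. The logarithmic hypergeometric forms, written out in Section 7, define a map $\mathrm{hyp}:\mathcal B\to H^m(\Omega_\beta)$.

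**Theorem B.** *Let $n\ge2$ and fix $\beta$. Let $(\lambda_1,\dots,\lambda_n,\kappa)$ be a very general point of a resonance hyperplane $H^\pm_{\gamma,r,l}$ for one of the $n+1$ weights. Define $\mathcal B_1$ like $\mathcal B$, with that weight replaced by the weight of the singular vector in its affine Verma module. Then $H^i(\Omega_\beta)=0$ for $i<m-1$, and there is an exact sequence*
$$0\to H^{m-1}(\Omega_\beta)\to\mathcal B_1\to\mathcal B\xrightarrow{\ \mathrm{hyp}\ }H^m(\Omega_\beta)\to\mathcal B_1\to0,$$
*in which $\mathcal B_1\to\mathcal B$ is induced by the singular vector. Thus the singular vector gives the whole kernel of $\mathrm{hyp}$, and the image of $\mathrm{hyp}$ has codimension $\mathsf d(\beta-l\gamma)$.*

"Very general" means outside a countable union of proper affine subspaces. For $\mathfrak{sl}_2$, the theorem covers the vectors $F_{12}(l,a,\kappa)$ and $F_{21}(l,a,\kappa)$ of [MFF, SV2] for all $l$ and $a$.

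To prove Theorem A, we find an explicit subcomplex of $C_\bullet(\mathfrak g(U);\mathbf W)$ that carries all its homology and embeds in $C_\bullet(\mathfrak g(U);\mathbf V)$. The screening cocycle identifies this subcomplex with $\Lambda\mathfrak h\otimes\Omega_\beta$.

## 2. The algebra of forms

Introduce odd variables $\xi_a$. Let $\xi_{a_1}\cdots\xi_{a_p}$ stand for the form $\iota_{a_1}\cdots\iota_{a_p}(dt_1\wedge\dots\wedge dt_m)$, where $\iota_a$ is contraction with $\partial/\partial t_a$. Skew-invariant forms become invariant functions of the pairs $(t_a,\xi_a)$. If $\omega=\sum\omega_adt_a$, then
$$D=\sum_aD_a\frac{\partial}{\partial\xi_a},\qquad D_a=\kappa\frac{\partial}{\partial t_a}+\omega_a.$$

By invariance, $F\in\Omega_\beta$ defines an expression $F(J)$ for every coloured index set $J$ of total weight $\beta$. Define the shuffle product by
$$(F*G)(J)=\sum_{J=J'\sqcup J''}F(J')G(J'').$$
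A summand has no poles between $J'$ and $J''$, so the product preserves the Serre condition. Hence $\Omega=\bigoplus_\beta\Omega_\beta$ is a supercommutative algebra, with parity given by the degree in $\xi$.

Given elements $Y_a\in\mathfrak n$ for $a\in J$, define an element of the enveloping algebra of $\mathfrak n$ by
$$\Gamma_J(y)=\sum\frac{Y_{a_1}\cdots Y_{a_q}}{(t_{a_1}-t_{a_2})\cdots(t_{a_{q-1}}-t_{a_q})(t_{a_q}-y)},\qquad\Gamma_\emptyset=1.$$
The sum runs over all orderings of $J$. The following properties are immediate.

* $\Gamma_J(y)$ has simple poles and tends to zero as any $t_a\to\infty$.
* Its residue in $t_a$ at $t_b$ is obtained by merging $a$ and $b$ into one index carrying $[Y_a,Y_b]$.
* Its residue in $t_a$ at $y$ is $\Gamma_{J\setminus a}(y)Y_a$.

For $b\in J$, put
$$\Theta_J=\operatorname{ad}\big(\Gamma_{J\setminus b}(t_b)\big)Y_b\in\mathfrak n.$$
Its residue along any diagonal is again given by merging. It does not depend on $b$. Indeed, by induction on $|J|$, the difference of two choices has no poles, and it is homogeneous of degree $1-|J|<0$.

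Let $N=\exp\mathfrak n$, with coordinates $x=\exp\sum x_\gamma e_\gamma$. For $Y\in\mathfrak n$ put
$$Y^R\phi(x)=\tfrac{d}{d\varepsilon}\phi(e^{-\varepsilon Y}x)\big|_{\varepsilon=0}.$$
This is an action of $\mathfrak n$, and hence of its enveloping algebra, on $\mathcal O(N)$. Now take $Y_a=e_{\alpha_a}$. For $J$ of total weight a positive root $\gamma$, and $u\in\mathcal O(U)$, set
$$F_\gamma(y)=\big(\Gamma_J(y)^Rx_\gamma\big)(1),\qquad G_{\gamma,u}=-(\Theta_J,f_\gamma)\sum_{b\in J}u(t_b)\xi_b.$$
We call the functions $(t-z_j)^{-r}$ with $r\ge1$ and $t^r$ with $r\ge0$ *elementary*. They form a basis of $\mathcal O(U)$.

**Proposition 1.** *The supercommutative algebra $\Omega$ is freely generated by the following elements, where $\gamma$ runs over the positive roots:*

* *the Taylor coefficients of $F_\gamma(y)$ at $y=z_j$, for $j\le n$;*
* *the coefficients of $y^{-r}$, $r\geq1$, in the expansion of $F_\gamma(y)$ at infinity;*
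* *the odd elements $G_{\gamma,u}$ with $u$ elementary.*

*Proof.* We first check that these elements lie in $\Omega$. They are invariant by construction. Multiplied by the volume form, the coefficients of $F_\gamma$ and the function $(\Theta_J,f_\gamma)$ are sums of terms
$$d\log(t_{a_1}-t_{a_2})\wedge\dots\wedge d\log(t_{a_{q-1}}-t_{a_q})\wedge u_0(t_{a_q})\,dt_{a_q},\qquad u_0\in\mathcal O(U).$$
Multiplication by $\sum u(t_b)\xi_b$ is a contraction. It sends $d\log(t_a-t_b)$ to the regular function $(u(t_a)-u(t_b))/(t_a-t_b)$, so it preserves $\mathcal L$. The Serre condition follows from the merging rule and the Serre relations in $\mathfrak n$.

To prove free generation we filter by diagonals, as Feigin and Stoyanovsky do in [FS]. For $F\in\mathcal L$, the function $R_{ab}F=((t_a-t_b)F)|_{t_a=t_b}$ depends on $\xi_a,\xi_b$ only through $\xi_a+\xi_b$. We take this sum as the odd variable of the merged index. Then $R_{ab}F$ is, up to sign, the usual residue of the form, and it lies in the algebra $\mathcal L$ for the merged index set.

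We have $R_{ab}=-R_{ba}$, and residues for disjoint pairs commute. Cauchy's theorem gives
$$\operatorname*{res}_{t_a=t_c}\operatorname*{res}_{t_b=t_c}-\operatorname*{res}_{t_b=t_c}\operatorname*{res}_{t_a=t_c}=\operatorname*{res}_{t_b=t_c}\operatorname*{res}_{t_a=t_b}.$$
A Lie monomial $\tau$ in distinct indices defines an iterated residue $R_\tau$, with the innermost brackets taken first. By these identities, $\tau\mapsto R_\tau$ respects antisymmetry and the Jacobi identity.

Assume $m\geq1$. Let $\mathcal F^q\subset\Omega_\beta$ consist of the forms killed by every sequence of $m-q+1$ residues. Thus $\mathcal F^1=\Omega_\beta$ and $\mathcal F^{m+1}=0$. Take $F\in\mathcal F^q$, a partition of the indices into $q$ blocks, and Lie monomials $\tau_1,\dots,\tau_q$ on the blocks. The form $R_{\tau_1}\cdots R_{\tau_q}F$ has no residues, so it is regular on $U^q$.

By invariance, this form depends only on the coloured Lie monomials. By the Serre condition and Serre's presentation of $\mathfrak n$, it depends only on their images in $\mathfrak n$, and it does so multilinearly and symmetrically. We obtain an injection
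$$\mathrm{lt}_q:\mathcal F^q/\mathcal F^{q+1}\hookrightarrow (Z^{\otimes q})^{\mathfrak S_q}_\beta,\qquad Z=\mathfrak n^*\otimes\mathcal O(U)[\xi].$$
A shuffle product of $q$ elements of nonzero weight lies in $\mathcal F^q$. Its image under $\mathrm{lt}_q$ is the symmetrized product of their images under $\mathrm{lt}_1$.

The merging rule gives
$$\mathrm{lt}_1F_\gamma(y)=-(\,\cdot\,,f_\gamma)\otimes\frac1{t-y},\qquad \mathrm{lt}_1G_{\gamma,u}=-(\,\cdot\,,f_\gamma)\otimes u(t)\xi.$$
So the proposed generators map to a basis of $Z$. Their monomials of length $q$ and weight $\beta$ therefore map to a basis of the target of $\mathrm{lt}_q$, and hence form a basis of $\mathcal F^q/\mathcal F^{q+1}$. ∎

## 3. Wakimoto modules

### 3.1. Definitions

For $X,Z\in\mathfrak g$, let $\phi_{Z,X}(x)=(Z,\operatorname{Ad}_xX)\in\mathcal O(N)$. The Lie algebra $\mathfrak g$ acts on the big cell $N$ of the flag variety by vector fields $\zeta_X=\sum\zeta_X^\gamma\,\partial/\partial x_\gamma$, with $\mathfrak n$ acting by right translations. We have
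$$\zeta_X=-\sum_\gamma\phi_{f_\gamma,X}\,e_\gamma^R,\qquad Y^R\phi_{Z,X}=\phi_{[Y,Z],X}\quad(Y\in\mathfrak n).\tag2$$
Since $x_\gamma$ has weight $-\gamma$,
$$\zeta_{e_\gamma}=\frac\partial{\partial x_\gamma}+\sum_{\operatorname{ht}\gamma'>\operatorname{ht}\gamma}\zeta_{e_\gamma}^{\gamma'}\frac{\partial}{\partial x_{\gamma'}},\tag3$$
and the coefficients in the sum vanish at $1\in N$.

Consider fields $x_\gamma(y)=\sum x_{\gamma,r}y^{-r}$, $A_\gamma(y)=\sum A_{\gamma,r}y^{-r-1}$ and $B_h(y)=\sum B_{h,r}y^{-r-1}$, where $h\in\mathfrak h$. Their only nonzero commutators are
$$[A_{\gamma,r},x_{\gamma,-r}]=1,\qquad[B_{h,r},B_{h',-r}]=r\kappa(h,h').$$
Let $W_\lambda$ be the Fock module freely generated from a vector $v_\lambda$ by the $x_{\gamma,r}$ with $r\le0$ and the $A_{\gamma,r},B_{h,r}$ with $r<0$. The mode $B_{h,0}$ acts by $(\lambda,h)$, and the other modes kill $v_\lambda$.

We use the Feigin–Frenkel theorem ([FF]; [F2, §§4–5]) in the following form. Let $(h_i)$ be an orthonormal basis of $\mathfrak h$. The currents
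$$X(y)=\sum_\gamma{:}\zeta^\gamma_X(x(y))A_\gamma(y){:}+\sum_i\phi_{h_i,X}(x(y))B_{h_i}(y)+\sum_\gamma\theta_X^\gamma(x(y))\,\partial_yx_\gamma(y)\tag4$$
define an action of $\hat{\mathfrak g}$ of level $k$, compatible with the gradings. Here the $\theta^\gamma_X$ are polynomials that depend affinely on $\kappa$ and vanish for $X\in\mathfrak b$. The theorem is usually stated for the Chevalley generators; the shape (4) is preserved under commutators.

Put $Y^R(y)=\sum_\gamma(Y^Rx_\gamma)(x(y))A_\gamma(y)$, and write $\phi(x(y))=\sum\phi_ry^{-r}$ for $\phi\in\mathcal O(N)$. For $Y,Z\in\mathfrak n$, Wick's formula gives
$$[Y^R_r,Z^R_s]=[Y,Z]^R_{r+s},\qquad[Y_r^R,Z_s]=0,\qquad[Y^R_r,\phi_s]=(Y^R\phi)_{r+s}.\tag5$$
Double contractions vanish here, because they would be polynomials of positive weight in $x$ and its derivative.

Let $W_\lambda^\circ$ be the right Fock module freely generated from a vector $v_\lambda^\circ$ by the $x_{\gamma,r},B_{h,r}$ with $r>0$ and the $A_{\gamma,r}$ with $r\ge0$. Again $B_{h,0}=(\lambda,h)$, and the other modes kill $v_\lambda^\circ$. For $\kappa\neq0$ this is the graded dual of $W_\lambda$. Thus (4) acts on it on the right, and by continuity it also does so for $\kappa=0$. Define the $\mathfrak g(U)$-module
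$$\mathbf W=W_{\lambda_1}\otimes\dots\otimes W_{\lambda_n}\otimes W^\circ_{\lambda_\infty}.$$
The universal property of Verma modules gives maps $V_\lambda\to W_\lambda\to V_\lambda^*$ and $W^\circ_\lambda\to V'_\lambda$ preserving the distinguished vectors. Hence we have a morphism $\mathbf W\to\mathbf V$.

As a vector space, $\mathbf W$ is the polynomial ring in the coefficients of the series
$$x^j_\gamma(t)=\sum_{r\ge0}x_{\gamma,-r}(t-z_j)^r,\quad A^j_\gamma(t)=\sum_{r\ge1}A_{\gamma,-r}(t-z_j)^{r-1},\quad B^j_h(t)=\sum_{r\ge1}B_{h,-r}(t-z_j)^{r-1},$$
$$x^\infty_\gamma(t)=\sum_{r\ge1}x_{\gamma,r}t^{-r},\quad A_\gamma^\infty(t)=\sum_{r\ge0}A_{\gamma,r}t^{-r-1},\quad B_h^\infty(t)=\sum_{r\ge1}B_{h,r}t^{-r-1}.$$
The superscript indicates the tensor factor. Write
$$\mathbf W=P\otimes\operatorname{Sym}\mathfrak q,$$
where $P=\bigotimes_jP_j$ is the polynomial ring in the $x$-coefficients, and $\mathfrak q$ is the span of the $A$- and $B$-coefficients.

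### 3.2. Comparison with contragredient Verma modules

**Lemma 2.** *The map $\mathbf W\to\mathbf V$ is injective on $P$ for all values of the parameters.*

*Proof.* It suffices to treat each $P_j$. For finite $j$, the modes $e_{\gamma,r}$ with $r\geq0$ preserve $P_j$. By (3), they act as $\partial/\partial x_{\gamma,-r}$ plus terms that differentiate in variables attached to higher roots. By descending induction on height, their only common invariants are the constants.

The kernel of the map on $P_j$ is graded and stable under these modes. If it were nonzero, an element of maximal weight in it would be a nonzero constant. But $1$ has nonzero image. At infinity, apply the same argument to the modes $e_{\gamma,-r}$ with $r\ge1$. ∎

The next lemma is a consequence of Frenkel's determinant formulas [F1]. We include a proof in our conventions.

**Lemma 3.** *If $(\ast)$ holds, then $\mathbf W\to\mathbf V$ is an isomorphism.*

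*Proof.* Consider $\epsilon:V_\lambda\to W_\lambda$ and $\pi:W_\lambda\to V_\lambda^*$ on the pieces of a fixed degree $\nu$ in the affine root lattice. The three pieces have equal dimension, and the determinants are polynomials in $(\lambda,\kappa)$. The composite $\pi\epsilon$ is the Shapovalov map. By [KK], its determinant is a nonzero constant times a power of $\kappa$ times
$$\prod_{\pm,\gamma,r,l}\Big(\pm(\lambda+\rho,\gamma)+r\kappa-\tfrac l2(\gamma,\gamma)\Big)^{\mathsf p(\nu-l(\pm\gamma+r\delta))},$$
where $\mathsf p$ is the Kostant partition function.

We compute the top homogeneous part of $\det\epsilon$. Give degree $1$ to $\lambda$, $\kappa$ and the polynomial generators of types $A$ and $B$. Give degree $0$ to those of type $x$. By (4), each $X_r$ is multiplication by an element $\bar X_r$ of degree $1$, plus an operator that does not raise degree.

Therefore the matrix entry of $\epsilon$ from a PBW monomial of length $q$ to a Fock monomial of degree $q'$ has degree at most $q-q'$ in $(\lambda,\kappa)$. Its part of that degree is the corresponding entry of the algebra map $\operatorname{Sym}\hat{\mathfrak n}_-\to W_\lambda$, $X_r\mapsto\bar X_r$.

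This algebra map is triangular with respect to the number of factors, so its determinant depends only on the linear parts of the $\bar X_r$. These linear parts are
$$e_{\gamma,-r}\mapsto A_{\gamma,-r},\qquad h_{-r}\mapsto B_{h,-r},\qquad f_{\gamma,-r}\mapsto\big((\lambda,\gamma)+r\kappa\big)x_{\gamma,-r}.$$
The last coefficient is read off from (3) and the identity $e_{\gamma,r}f_{\gamma,-r}v_\lambda=((\lambda,\gamma)+rk)v_\lambda$.

The element $f_{\gamma,-r}$ occurs $\sum_{l\geq1}\mathsf p(\nu-l(\gamma+r\delta))$ times in total in the PBW monomials of degree $\nu$. So the top part of $\det\epsilon$ is, up to a constant, the top part of the product of the $+$ factors above.

Now $\det\epsilon$ divides the Shapovalov determinant, and the linear forms $\kappa$ and $\pm(\lambda,\gamma)+r\kappa$ that occur are pairwise nonproportional. Hence, up to constants, $\det\epsilon$ is the product of the $+$ factors and $\det\pi$ is the product of the remaining factors.

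The map $\mathbf W\to\mathbf V$ is $\pi$ at the finite points. For $\kappa\ne0$ it is the transpose of $\epsilon$ at infinity. Under $(\ast)$, all these maps are bijective. ∎

## 4. From chains to forms

In this section $\kappa\neq0$. Let $T$ be the translation operator on $W_\mu$. Its commutator with a field is the derivative of that field, and $Tv_\mu=\kappa^{-1}B_{\mu,-1}v_\mu$.

We use the standard free field correlators; see [FB, ATY, FFR]. Take $w_a\in W_{\mu_a}$ and $w^\circ\in W^\circ_{\sum\mu_a}$. The matrix element between $w^\circ$ and the vacuum of the product of the vertex operators of the $w_a$ at points $y_a$ equals
$$\prod_{a<b}(y_a-y_b)^{(\mu_a,\mu_b)/\kappa}\cdot\langle w_1,\dots,w_q,w^\circ\rangle.$$
The bracket is a rational function with poles only on the diagonals. If the vectors involve no $B$-modes, it is the correlator of the $(A,x)$-system alone. It has the following two properties.

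**(C1)** Inserting a field of the free field vertex algebra at a point $y$ gives a rational function of $y$. Its expansions at $y_a$ and at infinity are given by the action of that field on $w_a$ and on $w^\circ$. Hence, by the residue theorem, the bracket is invariant under $\mathfrak g$-valued rational functions with poles among the $y_a$ and $\infty$.

**(C2)** We have
$$\kappa\langle\dots Tw_a\dots\rangle=\Big(\kappa\partial_{y_a}+\sum_{b\ne a}\frac{(\mu_a,\mu_b)}{y_a-y_b}\Big)\langle\dots w_a\dots\rangle.$$

For a simple root $\alpha$, put $v=v_{-\alpha}$ and identify the depth zero part of $W_{-\alpha}$ with $\mathcal O(N)v$. Define
$$s=e^R_{\alpha,-1}v,\qquad\psi(X)=-\phi_{e_\alpha,X}\,v.$$
The next lemma is the screening property of Feigin and Frenkel (cf. [F2, §§7–8]). We prove it because the normalization matters.

**Lemma 4.** *For $X,Y\in\mathfrak g$,*
$$X_0s=\kappa T\psi(X),\qquad X_1s=\kappa\psi(X),\qquad X_0\psi(Y)-Y_0\psi(X)=\psi([X,Y]).$$

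*Proof.* The vector $s$ has weight $0$ and depth $1$, while all weights in depth $0$ are at most $-\alpha$. Together with (5), this gives $Y_0s=Y_1s=0$ for $Y\in\mathfrak b$.

So $X\mapsto X_1s$ is a $\mathfrak b$-equivariant map $\mathfrak g\to\mathcal O(N)v$. Such a map is determined by evaluation at $1\in N$. By weight, this evaluation is a multiple of $(e_\alpha,X)$. Hence $X_1s=c\,\psi(X)$ for a constant $c$.

Put $w=X_0s-TX_1s$. For $Y\in\mathfrak b$, the relation $Y_1T=TY_1+Y_0$ gives
$$Y_1w=[Y,X]_1s-Y_0X_1s=0.$$
The depth one part of $W_{-\alpha}$ is free over $\mathcal O(N)$, with basis $A_{\gamma,-1}v$, $x_{\gamma,-1}v$, $B_{h_i,-1}v$. By (4), the $A$-component of $w$ is the vector field $[\zeta_X,e_\alpha^R]-\phi_{\alpha,X}e^R_\alpha$. It vanishes, because with $Z=\operatorname{Ad}_xX$ formula (2) gives
$$[\zeta_X,e^R_\alpha]=\big([e_\alpha,Z_{\mathfrak n}]-[e_\alpha,Z]_{\mathfrak n}\big)^R=(\alpha,Z)\,e_\alpha^R.$$
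Here the subscript denotes the $\mathfrak n$-component, and the last equality uses that $\alpha$ is simple.

Thus $w=\sum u_\gamma x_{\gamma,-1}v+\sum u_iB_{h_i,-1}v$ with coefficients in $\mathcal O(N)$. For $Y\in\mathfrak n$ we get $0=Y_1w=\sum\zeta_Y^\gamma u_\gamma v$, so all $u_\gamma$ vanish by (3). Then $0=(h_i)_1w=\kappa u_iv$. Hence $w=0$.

By (2), (4) and (5), the $B$-component of $X_0s$ is $\phi_{e_\alpha,X}B_{\alpha,-1}v$. That of $c\,T\psi(X)$ is $c/\kappa$ times the same vector. So $c=\kappa$. Finally,
$$X_0Y_1s=[X,Y]_1s+Y_1TX_1s=[X,Y]_1s+Y_0X_1s,$$
which is the third identity multiplied by $\kappa$. ∎

Place $W_{-\alpha_a}$ at the point $t_a$, and denote its vector $s$ by $s_a$. For $g=X\otimes u\in\mathfrak g(U)$, put $\psi_a(g)=u(t_a)\psi(X)$ in this module. The element $g$ acts there through its Taylor series at $t_a$. By depth, $X_rs=0$ for $r\geq2$ and $X_r\psi(Y)=0$ for $r\geq1$. So Lemma 4 gives
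$$g\,s_a=\kappa(\partial_{t_a}+T)\psi_a(g),\qquad g\,\psi_a(g')-g'\psi_a(g)=\psi_a([g,g']).\tag6$$

The following map is a many-point form of the cocycle of [GS]. For $w\in\mathbf W$, set
$$\Phi(g_1\wedge\dots\wedge g_p\otimes w)=\sum_{a_1,\dots,a_p\text{ distinct}}\big\langle\psi_{a_1}(g_1),\dots,\psi_{a_p}(g_p),(s_a)_{a\ne a_1,\dots,a_p},w\big\rangle\,\xi_{a_1}\cdots\xi_{a_p}.$$

**Lemma 5.** $D\Phi=\Phi\partial$.

*Proof.* Apply $\sum_aD_a\,\partial/\partial\xi_a$. Removing $\xi_{a_r}$ gives the sign $(-1)^{r-1}$. By (C2) and (6), the operator $D_{a_r}$ replaces $\psi_{a_r}(g_r)$ by $g_rs_{a_r}$.

Fix the other indices and sum over $a_r$. This is the sum of the actions of $g_r$ on all the vectors $s_a$ present. By (C1), it equals minus the sum of the actions of $g_r$ on $w$ and on the vectors $\psi_{a_q}(g_q)$ with $q\neq r$.

The terms containing $g_rw$ give $\Phi$ of the first sum in (1). For $r<q$, combine the term where $g_r$ acts on $\psi(g_q)$ with the term where $g_q$ acts on $\psi(g_r)$. Moving the surviving variable $\xi_a$ to the front gives
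$$(-1)^{r+q}\big(g_r\psi_a(g_q)-g_q\psi_a(g_r)\big).$$
By (6), these terms give $\Phi$ of the second sum in (1). ∎

Consider the supercommutative algebra
$$\mathcal A=\Lambda\mathfrak g(U)\otimes P\subset C_\bullet(\mathfrak g(U);\mathbf W).$$
Grade it by the root lattice, so that $x_\gamma$ and $f_\gamma$ have degree $\gamma$ and $e_\gamma$ has degree $-\gamma$. Define a graded algebra homomorphism $\varphi:\mathcal A\to\Omega$ by
$$\varphi(x_\gamma^j(y))=F_\gamma(y)\ \text{ expanded at }z_j,\qquad\varphi(f_\gamma\otimes u)=G_{\gamma,u},\qquad\varphi(\mathfrak b(U))=0.$$
It does not depend on $\kappa$ or on the weights. By Proposition 1, it induces an isomorphism
$$\Lambda\big(\mathfrak g(U)/\mathfrak b(U)\big)\otimes P\xrightarrow{\ \sim\ }\Omega.\tag7$$

**Lemma 6.** $\Phi=\varphi$ *on $\mathcal A_\beta$.*

*Proof.* In the $(A,x)$-system we have the following formula (cf. [ATY]):
$$\Big\langle\prod_{a\in J}Y_a^R(t_a)\prod_r\phi^{(r)}(x(y_r))\Big\rangle=\sum_{J=\bigsqcup_r J_r}\ \prod_r\big(\Gamma_{J_r}(y_r)^R\phi^{(r)}\big)(1).$$
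It is clear for $J=\emptyset$. In general, both sides vanish as $t_a\to\infty$ and have only simple poles in $t_a$. Their residues agree by (5), the properties of $\Gamma$, and induction on $|J|$.

By (C1), a monomial $w\in P$ is obtained by inserting fields $x_\gamma(y_r)$ and taking expansion coefficients at the marked points. So the formula computes $\Phi$ on $\mathcal A$ as a sum over partitions of the indices.

A block attached to $x_\gamma(y)$ contributes $F_\gamma(y)$ if it has weight $\gamma$, and zero otherwise. For a factor $X\otimes u$, let $I$ be its block together with the index $b$ that carries $\psi_b(X\otimes u)$. Summing over $b\in I$ and using (2), we find the contribution
$$-\sum_{b\in I}u(t_b)\xi_b\,\big(\Gamma_{I\setminus b}(t_b)^R\phi_{e_{\alpha_b},X}\big)(1)=-(\Theta_I,X)\sum_{b\in I}u(t_b)\xi_b.$$
This is $\varphi(X\otimes u)$ evaluated on $I$. The sum over partitions is the shuffle product. ∎

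## 5. A subcomplex carrying all the homology

Here $\kappa$ is again arbitrary. Filter $\mathbf W=P\otimes\operatorname{Sym}\mathfrak q$ by degree in $\mathfrak q$. By (4), an element $g\in\mathfrak g(U)$ raises this degree by at most one. A normally ordered monomial raises it only if all of its modes act by multiplication by polynomial generators. So the part that raises the degree is multiplication by
$$\sigma(g)=\sum_{j=1,\dots,n,\infty}\operatorname*{res}_{t=z_j}\Big(\sum_\gamma\zeta^\gamma_{g(t)}(x^j(t))\,A^j_\gamma(t)+\sum_i\phi_{h_i,g(t)}(x^j(t))\,B^j_{h_i}(t)\Big)dt.\tag8$$
Extend $\sigma$ to a $P$-linear map $P\otimes\mathfrak g(U)\to P\otimes\mathfrak q$. It does not depend on the level or the weights.

For elementary $u$, define $\tilde f_{\gamma,u}\in P\otimes\mathfrak g(U)$ as follows. If $u=(t-z_j)^{-r}$, it is the principal part at $z_j$ of
$$u(t)\operatorname{Ad}_{x^j(t)}^{-1}f_\gamma.$$
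If $u=t^r$, it is the polynomial part of the same expression with $j=\infty$. Let $E$ be the $P$-span of these elements.

**Lemma 7.** *We have $P\otimes\mathfrak g(U)=E\oplus(P\otimes\mathfrak b(U))$. The map $\sigma$ kills $E$ and $\mathfrak h$, and it maps $P\otimes(\mathfrak b(U)/\mathfrak h)$ isomorphically onto $P\otimes\mathfrak q$.*

*Proof.* Modulo $P\otimes\mathfrak b(U)$, the element $\tilde f_{\gamma,u}$ equals $f_\gamma\otimes u$ plus terms involving $f_{\gamma'}$ of smaller height. This proves the decomposition.

By construction, $g=\tilde f_{\gamma,u}$ has the following property:

$(\dagger)$ the $\mathfrak b$-component of $\operatorname{Ad}_{x^j(t)}g(t)$ is regular at $z_j$ for every $j\le n$, and is $O(t^{-1})$ for $j=\infty$.

By (2), this makes every residue in (8) vanish. For constant $h\in\mathfrak h$, the integrands are regular at the finite points. The integrand at infinity is $O(t^{-2})$, since $\zeta_h$ vanishes at $1$. Hence $\sigma(h)=0$.

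For the last claim, list the generators of $\mathfrak q$ with those of type $B$ first, followed by those of type $A_\gamma$ in order of increasing height. Order $\mathfrak b(U)/\mathfrak h$ in the same way. By (3), $\sigma$ is block triangular with finitely many blocks. Its diagonal blocks are
$$h\otimes u\mapsto\sum_j\operatorname*{res}_{t=z_j}uB^j_h\,dt,\qquad e_\gamma\otimes u\mapsto\sum_j\operatorname*{res}_{t=z_j}uA_\gamma^j\,dt.$$
The second map records all the partial fraction coefficients of $u$. The first records all except the constant term. So the diagonal blocks are bijective. ∎

Put
$$K^0=\Lambda_PE,\qquad K=\Lambda\mathfrak h\otimes K^0\subset\mathcal A.$$
These are graded subalgebras, since $\tilde f_{\gamma,u}$ has degree $\gamma$.

**Proposition 8.** *The spaces $K^0_\beta$ and $K_\beta$ are subcomplexes, and $K_\beta=\Lambda\mathfrak h\otimes K_\beta^0$ as complexes. The maps*
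$$K_\beta\to C_\bullet(\mathfrak g(U);\mathbf W),\qquad K^0_\beta\to C_\bullet(\mathfrak g(U),\mathfrak h;\mathbf W)$$
*are quasi-isomorphisms.*

*Proof.* At first let $\lambda_\infty$ be an independent parameter. Filter $C_\bullet(\mathfrak g(U);\mathbf W)$ by the sum of the exterior degree and the degree in $\mathfrak q$. The differential preserves this filtration. The associated graded differential $\partial_0$ is the Koszul differential of $-\sigma$.

By Lemma 7, the associated graded complex is isomorphic to $K\otimes(\Lambda\mathfrak q\otimes\operatorname{Sym}\mathfrak q)$, with zero differential on $K$ and the standard Koszul differential on the second factor. Its homology is $K$, and the kernel of $\partial_0$ on $\mathcal A$ is $K$.

For $c\in\mathcal A$, we have $\partial c-\partial_0c\in\mathcal A$, while $\partial_0c$ has degree one in $\mathfrak q$. Hence
$$K=\{c\in\mathcal A:\partial c\in\mathcal A\}.$$
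Since $\partial^2=0$, this is a subcomplex. Its inclusion is a quasi-isomorphism on associated graded complexes. The filtration is exhaustive and bounded below, so the inclusion is a quasi-isomorphism.

Now replace $\lambda_\infty$ by $\lambda_\infty+\mu$. The space $K$ does not change. By (4), its differential changes to $\partial+\delta_\mu$, where $\delta_\mu$ is the $P$-linear odd derivation of $\mathcal A$ given by
$$\delta_\mu(g)=\text{the constant term at infinity of }\big(\mu,\operatorname{Ad}_{x^\infty(t)}g(t)\big).$$
The identity $(\partial+\delta_\mu)^2=0$ holds for all $\mu$, so $\delta_\mu$ anticommutes with $\partial$ on $K$. By $(\dagger)$ we have $\delta_\mu(E)=0$, while $\delta_\mu(h)=(\mu,h)$. Thus $K^0$ is the common kernel of the $\delta_\mu$ in $K$, and it is therefore a subcomplex.

Return to $\lambda_\infty=\sum\lambda_j-\beta$. Then $K_\beta$ is the weight zero part of $K$. Formula (1) gives
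$$\partial(h\wedge c)+h\wedge\partial c=-h\cdot c\qquad(h\in\mathfrak h).$$
So the parts of nonzero weight are acyclic, and in weight zero $h\wedge$ anticommutes with $\partial$. This proves the statements about $K_\beta$.

For the relative complex, use the same filtration with $\mathfrak g(U)/\mathfrak h$ in place of $\mathfrak g(U)$, and take weight zero. By Lemma 7, the homology of the associated graded complex is $K^0_\beta$. ∎

## 6. Proof of Theorem A

By Lemma 7 and (7), the map $\varphi:K^0\to\Omega$ is an isomorphism of graded algebras. For $\kappa\ne0$, Lemmas 5 and 6 give $\varphi\partial=D\varphi$ on $K^0_\beta$. Both sides depend polynomially on $\kappa$, while $K^0$ and $\varphi$ do not depend on it. So the identity also holds for $\kappa=0$.

Consequently $\Omega_\beta$ is stable under $D$, and $\varphi:K_\beta^0\to\Omega_\beta$ is an isomorphism of complexes. Define $\eta$ as the composite
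$$\Lambda\mathfrak h\otimes\Omega_\beta\xrightarrow{1\otimes\varphi^{-1}}K_\beta\subset C_\bullet(\mathfrak g(U);\mathbf W)\longrightarrow C_\bullet(\mathfrak g(U);\mathbf V).$$
Since $K\subset\Lambda\mathfrak g(U)\otimes P$, Lemma 2 shows that $\eta$ is injective. This proves part 1. Part 2 follows from Proposition 8, and part 3 then follows from Lemma 3.

In part 4 we have $\lambda_1=\lambda_\infty=\lambda$, and $(\ast)$ says that $V_\lambda$ is irreducible. Also $\Omega_0=\mathbb C$ and $\eta(1)=v^*\otimes v'$, the product of the distinguished vectors. If $\eta$ is a quasi-isomorphism, there is a $\mathfrak g(U)$-invariant pairing on $V_\lambda^*\otimes V'_\lambda$ with $\langle v^*,v'\rangle=1$.

Let $v$ be the generator of $V_\lambda$. Take a homogeneous element $y$ of the enveloping algebra of $\hat{\mathfrak n}_-$, and $w'\in V'_\lambda$ of the corresponding degree. Invariance gives
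$$\langle yv^*,w'\rangle=\langle v^*,w'y\rangle=w'(yv).$$
So $yv\neq0$ implies $yv^*\ne0$. The Shapovalov map is therefore injective, and $V_\lambda$ is irreducible. ∎

**The case of $\mathfrak{sl}_2$.** Here $F_\alpha(y)=-1/(t-y)$ and $G_{\alpha,u}=-u\xi$. In one variable, the lift $\varphi^{-1}$ is
$$\frac{dt}{(t-z_j)^{r+1}}\mapsto-x^j_{-r},\qquad t^{r-1}dt\mapsto x^\infty_r,\qquad u\mapsto-\big[u\,(f-x^jh-(x^j)^2e)\big].$$
In the last formula, $e,h,f$ is the standard basis and $u$ is an elementary function attached to $z_j$. The bracket denotes the principal part, or the polynomial part if $j=\infty$. For general $m$, the lift is the multiplicative extension of these formulas.

In the dual PBW bases of [SV2], these are the formulas of that paper, up to normalization and the constant term in $h$ for polynomial $u$. That term is a cycle and is omitted there.

## 7. Proof of Theorem B

Let $\mathbf M$ be the tensor product of the Verma modules corresponding to the $n+1$ factors of $\mathbf V$. The Shapovalov maps give a morphism $\mathbf M\to\mathbf V$.

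With $\mathfrak b_-=\mathfrak n_-\oplus\mathfrak h$, the module $\mathbf M$ is induced, at level $k$, from the subalgebra
$$\bigoplus_{j\le n}\mathfrak g[[t-z_j]]\ \oplus\ \big(\mathfrak b_-+t^{-1}\mathfrak g[[t^{-1}]]\big)$$
of the sum of the loop algebras. By partial fractions, this subalgebra and $\mathfrak g(U)$ together span that sum, and their intersection is $\mathfrak b_-$. The PBW theorem gives
$$\mathbf M\cong\operatorname{Ind}_{\mathfrak b_-}^{\mathfrak g(U)}\big(M_{\lambda_1}\otimes\dots\otimes M_{\lambda_n}\otimes\mathbb C_{-\lambda_\infty}\big).$$
The inducing module is free over $\mathfrak n_-$. Write $H_p(-)=H_p(\mathfrak g(U),\mathfrak h;-)$. Shapiro's lemma gives
$$H_0(\mathbf M)=\mathcal B,\qquad H_p(\mathbf M)=0\quad(p>0).\tag9$$

Under $(\ast)$, we define $\mathrm{hyp}$ as the map $\mathcal B=H_0(\mathbf M)\to H_0(\mathbf V)=H^m(\Omega_\beta)$. Let $\bar y_j\in\mathcal O(N)$ be the image of $y_j\in M_{\lambda_j}$ in the depth zero part of $W_{\lambda_j}$. By the formula in the proof of Lemma 6,
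$$\mathrm{hyp}(y_1\otimes\dots\otimes y_n)=\Big[\sum_{\{1,\dots,m\}=\bigsqcup_j J_j}\ \prod_{j=1}^n\big(\Gamma_{J_j}(z_j)^R\bar y_j\big)(1)\;dt_1\wedge\dots\wedge dt_m\Big].$$
These are the logarithmic hypergeometric forms. For $\mathfrak{sl}_2$ and $m=1$ they are the forms $-(\lambda_j,\alpha)\,dt/(t-z_j)$, the negatives of the forms $\omega_j$ of [SV2].

Now take a very general point of the given resonance hyperplane, and let $\lambda$ be the weight concerned. Put $\lambda'=\lambda\mp l\gamma$, so that
$$\pm(\lambda'+\rho,\gamma)+r\kappa=-\tfrac l2(\gamma,\gamma).$$
Since $n\ge2$, the Kac–Kazhdan hyperplanes for the different marked points are distinct. At a very general point we therefore have $\kappa\ne0$, the weight $\lambda$ lies on no other Kac–Kazhdan hyperplane, and $\lambda'$ and the other weights lie on none.

So $(\ast)$ holds, and $V_{\lambda'}$ and the Verma modules at the other points are irreducible. The Jantzen sum formula [KK] for $V_\lambda$ has the single term $\operatorname{ch}V_{\lambda'}$. Hence the maximal proper submodule of $V_\lambda$ is $V_{\lambda'}$, generated by the singular vector.

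Let $\mathbf L$ be the tensor product of the irreducible quotients. Let $\mathbf M_1$ be $\mathbf M$ with $V_\lambda$ replaced by $V_{\lambda'}$. Irreducible highest weight modules are self-contragredient, so we have exact sequences
$$0\to\mathbf M_1\to\mathbf M\to\mathbf L\to0,\qquad0\to\mathbf L\to\mathbf V\to\mathbf M_1\to0.$$
Formula (9) also applies to $\mathbf M_1$, for which $\beta$ is replaced by $\beta-l\gamma$. Thus $H_0(\mathbf M_1)=\mathcal B_1$ has dimension $\mathsf d(\beta-l\gamma)$, and the higher homology of $\mathbf M_1$ vanishes.

The first sequence gives $H_p(\mathbf L)=0$ for $p\geq2$, together with
$$0\to H_1(\mathbf L)\to\mathcal B_1\to\mathcal B\to H_0(\mathbf L)\to0.$$
The second gives $H_p(\mathbf L)\cong H_p(\mathbf V)$ for $p\ge1$, together with
$$0\to H_0(\mathbf L)\to H_0(\mathbf V)\to\mathcal B_1\to0.$$
Splice these two sequences and substitute $H_p(\mathbf V)\cong H^{m-p}(\Omega_\beta)$ from Theorem A. ∎

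## References

[ATY] H. Awata, A. Tsuchiya, Y. Yamada, *Integral formulas for the WZNW correlation functions*, Nucl. Phys. B 365 (1991).

[F1] E. Frenkel, *Determinant formulas for the free field representations of the Virasoro and Kac–Moody algebras*, Phys. Lett. B 286 (1992).

[F2] E. Frenkel, *Lectures on Wakimoto modules, opers and the center at the critical level*, arXiv:math/0210029.

[FB] E. Frenkel, D. Ben-Zvi, *Vertex Algebras and Algebraic Curves*, 2nd ed., AMS, 2004.

[FF] B. Feigin, E. Frenkel, *Affine Kac–Moody algebras and semi-infinite flag manifolds*, Comm. Math. Phys. 128 (1990), 161–189.

[FFR] B. Feigin, E. Frenkel, N. Reshetikhin, *Gaudin model, Bethe ansatz and critical level*, Comm. Math. Phys. 166 (1994).

[FS] B. Feigin, A. Stoyanovsky, *Functional models for representations of current algebras and semi-infinite Schubert cells*, Funct. Anal. Appl. 28 (1994).

[FSV] B. Feigin, V. Schechtman, A. Varchenko, *On algebraic equations satisfied by hypergeometric correlators in WZW models I, II*, Comm. Math. Phys. 163 (1994) and 170 (1995).

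[GS] V. Ginzburg, V. Schechtman, *Screenings and a universal Lie–de Rham cocycle*, arXiv:q-alg/9704014.

[KK] V. Kac, D. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979).

[MFF] F. Malikov, B. Feigin, D. Fuchs, *Singular vectors in Verma modules over Kac–Moody algebras*, Funct. Anal. Appl. 20 (1986).

[SlV] A. Slinkin, A. Varchenko, *Twisted de Rham complex on line and singular vectors in $\widehat{\mathfrak{sl}_2}$ Verma modules*, SIGMA 15 (2019), 075; arXiv:1812.09791.

[SV1] V. Schechtman, A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. 106 (1991).

[SV2] V. Schechtman, A. Varchenko, *Rational differential forms on the line and singular vectors in Verma modules over $\widehat{\mathfrak{sl}}_2$*, Mosc. Math. J. 17 (2017), 787–802; arXiv:1511.09014.
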